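\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\newtheorem*{theoremA}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\cone}{cone}
\newcommand{\cSpec}{\mathsf{Spec}}
\newcommand{\ot}{\otimes}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\su}{\mathsf{u}}
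\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\kos}{/\!\!/}

\title[]{Thick ideals and prime spectra in the Morita class of a finite group scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group scheme over an algebraically closed field of characteristic $p$. Suppose that the identity component of $G$ is solvable, or that $p$ is large relative to $\dim\Lie(G)$. We show that cohomological support classifies both the thick and the localizing ideals in the stable category of the Drinfeld double of $G$, and that it has the tensor product property for arbitrary modules. We deduce the Nakano--Vashaw--Yakimov conjecture on the prime ideal spectrum for every finite tensor category which is Morita equivalent to $\rep(G)$. There is no restriction on the height of $G$ or on its group of components, and $G$ need not be a Frobenius kernel.
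\end{abstract}

\maketitle

\section{Introduction}

Thick ideals in the stable module category of a finite group were classified by Benson, Carlson and Rickard \cite{BCR}. The classification was later extended to finite group schemes \cite{FP07,BIKP}. In the language of Balmer \cite{Bal}, these results identify the spectrum of prime ideals with the projective spectrum of cohomology. Much less is known when the tensor product is not symmetric. Negron and Pevtsova \cite{NP} used hypersurface support to compute the spectrum for four families of Hopf algebras. Nakano, Vashaw and Yakimov then conjectured an answer for every finite tensor category: the spectrum should be $\Proj$ of a subring of cohomology which they call the categorical center \cite[Conjecture E]{NVY}.

Two of the families in \cite{NP} come from finite group schemes. They are the doubles of height one Borel subgroups and the algebras of functions $\cO(G)$. Both belong to a single problem, which is to understand the tensor categories that are Morita equivalent to some $\rep(G)$. This class also contains the representation categories of all cocycle deformations of $\cO(G)$, and of the bicrossed products attached to exact factorizations of $G$. Its cohomology is finitely generated, by a theorem of Negron \cite{Neg}. The whole Morita class of $\rep(G)$ has the same Drinfeld center, namely the category of modules over the double
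\[
D(G)=\cO(G)\# kG.
\]

Friedlander and Negron \cite{FN} classified the thick ideals for $D(G)$ when $G$ is a Frobenius kernel in a smooth group with a quasi-logarithm. The quasi-logarithm makes the conjugation action on $G$ linear, so that $D(G)$ becomes isomorphic, as an algebra, to a group algebra. A general finite group scheme comes with no such coordinates. In this paper we show that it is enough to have coordinates on the factors of a normal series. Throughout, $k$ is algebraically closed of characteristic $p>0$.

\begin{definition}\label{def:adm}
Let $G$ act by automorphisms on an infinitesimal group scheme $N$. A \emph{commutative model} for $N$ is a $G$-equivariant isomorphism of \emph{schemes} $N\cong L$, where $L$ is a commutative group scheme on which $G$ acts by group automorphisms. We call $G$ \emph{admissible} if there is a series $1=N_0\subset\dots\subset N_s=G^\circ$ of normal subgroup schemes of $G$ such that each $N_{i+1}/N_i$ has a commutative model.
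\end{definition}

The following group schemes are admissible (Proposition \ref{prop:examples}):
\begin{enumerate}
\item[(G1)] Every $G$ whose identity component is solvable, in any characteristic.
\item[(G2)] Every $G$ with $\dim\Lie(G)\leq n$, provided $p$ exceeds a bound which depends only on $n$.
\item[(G3)] The Frobenius kernels considered in \cite{FN}.
\end{enumerate}
Our first result concerns the double.

\begin{theoremA}[\ref{thm:double}]
Let $G$ be admissible. Support gives a bijection between the localizing ideals in $\Stab(D(G))$ and the subsets of $\Proj\Ext^*_{D(G)}(k,k)$. For arbitrary modules $M$ and $M'$ we have
\[
\supp(M\ot M')=\supp(M)\cap\supp(M').
\]
\end{theoremA}

Our second result covers the entire Morita class, whose members are in general neither braided nor Chevalley.

\begin{theoremA}[\ref{thm:morita}]
Let $G$ be admissible and let $\sC$ be a finite tensor category which is Morita equivalent to $\rep(G)$. Let $\sY$ be $\Proj$ of the image of $\Ext^*_{Z(\sC)}(\mathbf 1,\mathbf 1)$ in $\Ext^*_\sC(\mathbf 1,\mathbf 1)$. Then the localizing two-sided ideals in $\Stab(\sC)$ correspond to the subsets of $\sY$, the thick two-sided ideals in $\stab(\sC)$ correspond to the specialization closed subsets, and there is a homeomorphism
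\[
\sY\overset{\cong}\longrightarrow\cSpec(\stab(\sC)).
\]
The conjecture of Nakano, Vashaw and Yakimov holds for $\sC$.
\end{theoremA}

We do not prove the conjecture for all finite tensor categories, and we do not reach all finite group schemes. The obstacle in the latter case lies in certain noncommutative chief factors of height one, such as those of Cartan type. Section \ref{sect:closing} isolates the one statement about these factors which is missing.

\subsection{Why the zero section?}

The approach of \cite{NP} studies each point of the support variety through a hypersurface in a smooth deformation. For the double one would need these hypersurfaces to be stable under conjugation, and in general they cannot be expected to be. We avoid them by means of two observations.

The first is that the problem can be moved to the \emph{zero section}, that is, to the points which come from the cohomology of the acting group. The change of variables $(g,h)\mapsto(gh,h)$ commutes with conjugation, whether or not conjugation is linear. It carries the coproduct of the double to an inclusion of Hopf algebras, and this inclusion is controlled by the zero section alone. This is a form of reduction to the diagonal, in the spirit of the work of Avramov and Buchweitz on complete intersections \cite{AB}.

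The second is that the resulting condition on the zero section is stable under extensions of groups. Here we use the fact that a local cohomology object cannot split. This is a local version of Carlson's connectedness theorem \cite{Car}; compare Lau's work on the fibers of Balmer's comparison map \cite{Lau}. The two observations feed into each other, and together they give an induction along the series of Definition \ref{def:adm}.

The reduction to local Hopf subalgebras of the double, and the comparison with group algebras, are taken from \cite{FN}. The passage from closed points to arbitrary primes follows \cite{BIKP}. The use of central objects to control two-sided ideals was proposed in \cite{NP}, and the relation between the spectra of $\sC$ and $Z(\sC)$ was studied by Vashaw \cite{Va}.

\subsection{Structure of the paper}

Section \ref{sect:recoll} collects the background. Section \ref{sect:detect} contains general results on restriction to a local Hopf subalgebra. Section \ref{sect:diag} gives the reduction to the zero section, and Section \ref{sect:double} gives the induction and the theorem for the double. We treat the Morita class in Section \ref{sect:morita} and the examples in Section \ref{sect:closing}.

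\setcounter{tocdepth}{1}
\tableofcontents

\section{Recollections on cohomology and support}\label{sect:recoll}

\subsection{Finite type cohomology}

All Hopf algebras are finite-dimensional. For a Hopf algebra $B$ we write $H(B)=\Ext^*_B(k,k)$ and $|B|=\Proj H(B)$, and we let $\fm_0$ denote the irrelevant ideal. We say $B$ is of \emph{finite type} if $H(B)$ is finitely generated and $\Ext^*_B(k,V)$ is a finitely generated $H(B)$-module for every finite-dimensional $V$. We rely on the following known results.

\begin{theorem}\label{thm:known}
Let $G$ be any finite group scheme.
\begin{enumerate}
\item[(a)] {\rm\cite{FS,Neg}} The algebras $kG$ and $D(G)$ are of finite type.
\item[(b)] {\rm\cite[Proposition 3.3]{NPl}} If $B$ is of finite type and $A\subset B$ is a Hopf subalgebra, then $A$ is of finite type and the map $H(B)\to H(A)$ is finite.
\item[(c)] {\rm\cite{FP07,BIKP}} If $V$ and $W$ are objects in $\stab(kG)$ and the support of $V$ is contained in that of $W$, then $V$ lies in the thick ideal generated by $W$.
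\item[(d)] {\rm\cite{FP05}} Every closed point of $|kG|$ lies in the image of $|kQ|$, for some commutative unipotent subgroup scheme $Q\subset G$.
\end{enumerate}
\end{theorem}

\subsection{Local cohomology}

Let $\sK(B)$ be the homotopy category of complexes of injective $B$-modules. It is compactly generated and monoidal under $\ot=\ot_k$. Its compact objects form the bounded derived category of $\rep(B)$, and its quotient by the localizing subcategory $\Loc(B)$ is $\Stab(B)$ \cite{Kr,BK}. We identify a bounded complex with its injective resolution. Let $\Lambda$ be the sum of the simple modules and put
\[
H^*(M)=\Hom^*_{\sK(B)}(\Lambda,M).
\]
This is the cohomology of the complex $\Hom_B(\Lambda,M)$, and it vanishes only when $M=0$. We write $\langle V\rangle$ for the thick ideal of compact objects generated by $V$, and $\Loc^\ot(M)$ for the localizing ideal generated by $M$. Thick ideals are closed under duals.

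Call $B$ \emph{standard} if it is of finite type and each simple module lifts to the Drinfeld center. For such $B$ one-sided ideals are two-sided, since the simples generate $\sK(B)$. Also, the left and right tensor actions of $H(B)$ induce the same module structure on $H^*(M)$. They therefore define the same classes of torsion objects and of local objects, and these classes are two-sided ideals. So the theory of Benson, Iyengar and Krause \cite{BIK08,BIK11,BIK12} applies as it does in the symmetric case. We recall what we need from it.

For each homogeneous prime $\fp$ of $H(B)$, including $\fm_0$, there is an idempotent functor $\Gamma_\fp$ on $\sK(B)$. We put $\gamma_\fp=\Gamma_\fp k$ and $\supp M=\{\fp:\Gamma_\fp M\neq0\}$.
\begin{enumerate}
\item[(S1)] We have $\Gamma_\fp M\cong\gamma_\fp\ot M\cong M\ot\gamma_\fp$. An object $M$ lies in $\Gamma_\fp\sK(B)$ if and only if $H^*(M)$ is $\fp$-local and $\fp$-torsion. We have $\Gamma_{\fm_0}\sK(B)=\Loc(B)$.
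\item[(S2)] Each $M$ lies in the localizing subcategory generated by the $\Gamma_\fp M$. If $\supp M$ is a finite set of closed points of $|B|$, then $M$ is their direct sum. For compact $M$, the set $\supp M$ is the support of the module $H^*(M)$.
\item[(S3)] For a finite list $\zeta$ of homogeneous classes, the iterated cone $M\kos\zeta\cong(k\kos\zeta)\ot M$ has support $\supp M\cap V(\zeta)$, and a power of $(\zeta)$ annihilates $H^*(M\kos\zeta)$. If $M\in\Gamma_\fp\sK(B)$ and $\zeta\subset\fp$, then $\Loc(M\kos\zeta)=\Loc(M)$. We write $M\kos\fp$ when $\zeta$ generates $\fp$. The object $k\kos\fm_0$ is a perfect complex.
\item[(S4)] Let $F$ be restriction to a standard Hopf subalgebra $A$. For a closed point $\fm$ of $|B|$ we have $F\Gamma_\fm M\cong\bigoplus_\fn\Gamma_\fn FM$, where $\fn$ runs over the finite fiber of $|A|\to|B|$ at $\fm$.
\item[(S5)] For a thick ideal $\sI$ there is a triangle $e\to k\to f$ with $e\in\Loc(\sI)$ and $\sI\ot f=0$ \cite{Ri}. A compact object lies in $\sI$ as soon as it lies in $\Loc(\sI)$, and so as soon as its product with $f$ vanishes.
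\end{enumerate}
We say $B$ is \emph{minimal at $\fp$} if $\gamma_\fp\in\Loc^\ot(M)$ for every nonzero $M$ in $\Gamma_\fp\sK(B)$.

A local Hopf algebra of finite type is standard. In this case all thick and localizing subcategories are ideals, and $H(B)$ acts on $H^*(M)$ by composition. Hence the functors $\Gamma_\fp$ depend only on the underlying algebra of $B$.

The next lemma is familiar in the symmetric setting.

\begin{lemma}\label{lem:indec}
If $B$ is standard and $\fm$ is a closed point of $|B|$, then $\gamma_\fm$ is indecomposable.
\end{lemma}

\begin{proof}
Let $k_\fm$ be the localization of the unit at $\fm$, and choose classes $\zeta_1,\dots,\zeta_r$ of even degree which generate $\fm$ up to radical. By adjunction
\[
\End^*(\gamma_\fm)=\Hom^*(\Gamma_{V(\zeta_r)}\cdots\Gamma_{V(\zeta_1)}k,\;k_\fm).
\]
For any $X$, the object $\Gamma_{V(\zeta)}X$ is a homotopy colimit of shifts of the cones $X\kos\zeta^n$. Suppose that the module $E=\Hom^*(X,k_\fm)$ has bounded $\zeta$-torsion. Applying $\Hom^*(-,k_\fm)$ to these cones gives an extension of the pro-zero tower $\{\ker(\zeta^n|_E)\}$ by the tower $\{E/\zeta^nE\}$. So $\Hom^*(\Gamma_{V(\zeta)}X,k_\fm)$ is the graded $\zeta$-adic completion of $E$.

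The ring $H(B)_\fm$ and its graded completions are Noetherian, so this applies $r$ times. We find that $\End^*(\gamma_\fm)$ is isomorphic, as an $H(B)_\fm$-module, to the $\fm$-adic completion of $H(B)_\fm$. This module is $\fm$-adically separated and is simple modulo $\fm$. It is therefore indecomposable, and so is $\gamma_\fm$.
\end{proof}

\section{Detection by local Hopf subalgebras}\label{sect:detect}

In this section $B$ is standard and $A\subset B$ is a \emph{local} Hopf subalgebra. Let $F:\sK(B)\to\sK(A)$ be restriction and let $R=\Hom_A(B,-)$ be its right adjoint. Both functors preserve sums and compact objects, and we have the projection formulas
\[
R(FM\ot Y)\cong M\ot RY,\qquad R(Y\ot FM)\cong RY\ot M.
\]
The functor $R$ is conservative, because $\Hom^*(k,RY)=\Hom^*(k,Y)$ and $k$ generates $\sK(A)$.

\subsection{Saturated inclusions}

\begin{definition}
We say $A$ \emph{detects} a closed point $\fm$ of $|B|$ if $FM\neq0$ for every nonzero $M$ in $\Gamma_\fm\sK(B)$. The inclusion $A\subset B$ is \emph{saturated} if $A$ detects every closed point in the image of $|A|\to|B|$.
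\end{definition}

\begin{lemma}\label{lem:compact}
Put $\sI=\langle B\ot_Ak\rangle$. The following are equivalent:
\begin{enumerate}
\item[(a)] $A$ detects $\fm$;
\item[(b)] $k\kos\fm\in\sI$;
\item[(c)] $k\kos\zeta\in\sI$ for some list $\zeta\subset\fm$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $Rk$ is dual to $B\ot_Ak$, so it generates $\sI$. Since $Rk\ot M\cong RFM$, we have $FM=0$ if and only if $\sI\ot M=0$. Thus (c) implies (a), by (S3).

Assume (a), and let $f$ be the object of (S5) for $\sI$. Then $F\Gamma_\fm f=0$, so $\Gamma_\fm f=0$. The ideal $\sI$ contains all perfect complexes, so $\Gamma_{\fm_0}f=0$ as well. Hence $f\kos\fm$ has empty support and vanishes. This gives (b), which implies (c).
\end{proof}

\begin{lemma}\label{lem:groups}
If $Q$ is a unipotent subgroup scheme of a finite group scheme $G$, then $kQ\subset kG$ is saturated.
\end{lemma}

\begin{proof}
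Since $\Ext^*_{kG}(k,Rk)=H(kQ)$, the support of $Rk$ contains the image of $|kQ|$. Theorem \ref{thm:known}(c) gives condition (b) of Lemma \ref{lem:compact} at each closed point of this image.
\end{proof}

\begin{lemma}\label{lem:base}
Let $\pi:B\to B'$ be a surjection of standard Hopf algebras, and let $A'\subset B'$ be a local Hopf subalgebra containing $\pi(A)$. Suppose that the map $B\ot_Ak\to B'\ot_{A'}k$ is bijective. Let $\fm$ be a closed point of $|B|$, with preimage $\fm'$ in $H(B')$. If $\fm'$ is irrelevant, or is detected by $A'$, then $A$ detects $\fm$. In particular, if $A'\subset B'$ is saturated then so is $A\subset B$.
\end{lemma}

\begin{proof}
In either case $k\kos\fm'$ lies in $\langle B'\ot_{A'}k\rangle$. Inflation along $\pi$ is an exact monoidal functor on bounded derived categories. It sends this ideal into $\langle B\ot_Ak\rangle$, and it sends $k\kos\fm'$ to an object $k\kos\zeta$ with $\zeta\subset\fm$. Now apply Lemma \ref{lem:compact}. For the last claim, note that if $\fm$ comes from $|A|$ then $\fm'$ is either irrelevant or a closed point coming from $|A'|$.
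\end{proof}

\subsection{Connectedness of fibers}

\begin{lemma}\label{lem:conn}
Suppose that $A$ detects $\fm$. Write the fiber of $|A|\to|B|$ at $\fm$ as a disjoint union $S\sqcup S'$, and suppose that
\[
\gamma_\fn\ot FR\gamma_{\fn'}=0\qquad\text{for all }\fn\in S,\ \fn'\in S'.
\]
Then $S$ or $S'$ is empty.
\end{lemma}

\begin{proof}
Put $\gamma=\gamma_\fm$, and consider the compact objects
\[
X=\bigoplus_{\fn\in S}R(k\kos\fn),\qquad X'=\bigoplus_{\fn'\in S'}R(k\kos\fn').
\]
Let $e\to k\to f$ and $e'\to k\to f'$ be the triangles of (S5) for $\langle X\rangle$ and $\langle X'\rangle$.

By (S4) and the projection formula, $\gamma\ot R(k\kos\fn)\cong R(\gamma_\fn\kos\fn)$. This object is nonzero and lies in $\Loc(R\gamma_\fn)$. Our hypothesis gives
\[
R\gamma_\fn\ot R\gamma_{\fn'}\cong R(\gamma_\fn\ot FR\gamma_{\fn'})=0.
\]
So $X\ot X'\ot\gamma=0$. As the simples are central, it follows that $e\ot e'\ot\gamma=0$.

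Next consider $Y=f\ot f'\ot\gamma$. We have $X\ot Y=0$. We also have $X'\ot Y=0$, because $X'\ot f$ lies in $\Loc\langle X'\rangle$. By the projection formula and conservativity of $R$, the object $(FY)\kos\fn$ vanishes for every $\fn$ in the fiber. Hence $FY=0$ by (S3) and (S4), and so $Y=0$.

These two vanishing statements show that both maps
\[
e'\ot\gamma\longrightarrow f\ot e'\ot\gamma\longrightarrow f\ot\gamma
\]
are isomorphisms. Their composite factors through $\gamma$, so it splits the triangle $e\ot\gamma\to\gamma\to f\ot\gamma$. Thus $\gamma\cong(e\ot\gamma)\oplus(e'\ot\gamma)$. If $S$ is nonempty then $X\ot e\ot\gamma\cong X\ot\gamma\neq0$, so the first summand is nonzero. Likewise the second is nonzero if $S'$ is nonempty. Lemma \ref{lem:indec} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:descent}
Suppose that $A$ detects $\fm$ and is minimal at every point over $\fm$. Then for each nonzero $M$ in $\Gamma_\fm\sK(B)$, the support of $FM$ is the entire fiber over $\fm$. Furthermore, $B$ is minimal at $\fm$.
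\end{proposition}

\begin{proof}
Let $S=\supp FM$, a nonempty subset of the fiber, and let $S'$ be its complement. For $\fn'\in S'$ we have $FM\ot\gamma_{\fn'}=0$. Applying $FR$ gives $FM\ot FR\gamma_{\fn'}=0$. For $\fn\in S$ minimality gives $\gamma_\fn\in\Loc(FM)$, and therefore $\gamma_\fn\ot FR\gamma_{\fn'}=0$. By Lemma \ref{lem:conn} the set $S'$ is empty.

It follows that $F\gamma_\fm\in\Loc(FM)$. Applying $R$, we find that $Rk\ot\gamma_\fm$ lies in $\Loc^\ot(M)$. By Lemma \ref{lem:compact} so does $\gamma_\fm\kos\fm$, and by (S3) so does $\gamma_\fm$.
\end{proof}

\section{Reduction to the zero section}\label{sect:diag}

\subsection{Smash products}\label{sect:smash}

Let a finite group scheme $G$ act by automorphisms on an infinitesimal group scheme $N$. We put
\[
\su(N,G)=\cO(N)\# kG,
\]
with the tensor product coalgebra structure. Its modules are the $G$-equivariant sheaves on $N$, with convolution as the tensor product. The maximal ideal of $\cO(N)$ generates a nilpotent ideal with quotient $kG$. So the simple modules are inflated from $G$, and the usual flip makes them central. Thus $\su(N,G)$ is standard whenever it is of finite type, and it is local when $G$ is unipotent.

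Let $Q\subset G$ be unipotent. We apply Lemma \ref{lem:base} to two kinds of inclusion.
\begin{enumerate}
\item[(I)] The inclusion $\su(N,Q)\subset\su(N,G)$ maps onto $kQ\subset kG$. Both induced modules are $kG\ot_{kQ}k$.
\item[(II)] If $N'\subset N$ is normal and $Q$-stable, then $\su(N/N',Q)\subset\su(N,Q)$ maps onto $kQ\subset\su(N',Q)$. Both induced modules are $\cO(N')$.
\end{enumerate}

\begin{definition}
We say $N$ is \emph{$Q$-saturated} if $\su(N,Q)$ is of finite type and the inclusion $kQ\subset\su(N,Q)$ is saturated.
\end{definition}

This is a condition only at the points of the \emph{zero section} $|kQ|\to|\su(N,Q)|$. The purpose of this section is to show that it governs all other points as well.

\begin{theorem}\label{thm:zero}
Let $Q$ be commutative and unipotent, and let $N$ be $Q$-saturated. Then $\su(N,Q)$ is minimal at every closed point.
\end{theorem}

The proof is given in Section \ref{sect:shear}, after a general criterion for minimality.

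\subsection{A criterion in terms of the coproduct}

Let $\su$ be a local Hopf algebra of finite type, and write $H=H(\su)$. The coproduct is a flat algebra map, so it gives a restriction functor $\Delta^*:\sK(\su\ot\su)\to\sK(\su)$. On cohomology it induces the multiplication map $H\ot H\to H$. Fix a closed point $\fm$ of $|\su|$, and let $\fd\in|\su\ot\su|$ be its preimage in $H\ot H$.

\begin{lemma}\label{lem:diag}
If $\Delta^*Y\neq0$ for every nonzero $Y$ in $\Gamma_\fd\sK(\su\ot\su)$, then $\su$ is minimal at $\fm$.
\end{lemma}

\begin{proof}
Suppose that $\su$ is not minimal at $\fm$. Then there are nonzero objects $M$ and $M'$ in $\Gamma_\fm\sK(\su)$ with $\Hom^*(M,M')=0$ \cite[Lemma 4.1]{BIK11}. After replacing them by $M\kos\fm$ and $M'\kos\fm$, we may assume that $E=H^*(M)$ and $E'=H^*(M')$ are annihilated by a power of $\fm$.

Let $\su\ot\su$ act on $Y=\Hom_k(M,M')$ by $((x\ot y)\varphi)(m)=x\varphi(S(y)m)$, where $S$ is the antipode. Then $Y$ is a complex of injectives. The invariants in $\Delta^*Y$ form the complex $\Hom_\su(M,M')$, which is acyclic. So $\Delta^*Y=0$.

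For a bounded complex $X$ of finite-dimensional $\su$-modules, adjunction gives a natural isomorphism
\[
\Hom^*(k\boxtimes X,Y)\cong\Hom_k\big(H^\bullet((X\ot M)_\su),\,E'\big),
\]
where the subscript denotes coinvariants and $H^\bullet$ is the cohomology of a complex of vector spaces. For projective modules, multiplication by an integral identifies coinvariants with invariants. Hence
\[
H^*(Y)\cong\Hom_k(E,E'),
\]
with the first copy of $H$ acting through $E'$ and the second through $E$.

The graded residue field at $\fm$ has the form $k[t^{\pm1}]$ with $\deg t>0$. Lift $t$ to a fraction $a_1/a_2$, with $a_1,a_2\in H\setminus\fm$ homogeneous, and put
\[
b=a_1\ot a_2-a_2\ot a_1.
\]
Both $E$ and $E'$ are nonzero free graded modules over $k[(a_1/a_2)^{\pm1}]$. So there is a nonzero homogeneous map $E\to E'$ which commutes with $a_1/a_2$. Such a map is annihilated by $b$, and therefore $Y\kos b\neq0$.

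On $H^*(Y\kos b)$ the elements $a\ot1$ and $1\ot a$ act invertibly for homogeneous $a\notin\fm$, and the ideal $(\fm\ot1,\,1\ot\fm,\,b)$ acts nilpotently. After inverting these elements, the quotient by this ideal is $k[t^{\pm1}]$, so the ideal becomes $\fd$. Thus $Y\kos b$ is a nonzero object of $\Gamma_\fd\sK(\su\ot\su)$. It is a cone of a map between shifts of $Y$, so $\Delta^*(Y\kos b)=0$. This contradicts the hypothesis.
\end{proof}

\subsection{The proof of Theorem \ref{thm:zero}}\label{sect:shear}

Put $\su=\su(N,Q)$. Using the diagonal subgroup of $Q\times Q$, we obtain a Hopf subalgebra
\[
A=\su(N\times N,Q)\ \subset\ B=\su(N\times N,Q\times Q)=\su\ot\su.
\]
Both algebras are local and of finite type. The coproduct of $\su$ factors through an algebra map $\mu:\su\to A$. Fix a closed point $\fm$ of $|\su|$, with images $\mathfrak e\in|A|$ and $\fd\in|B|$, and fix a nonzero object $Y$ in $\Gamma_\fd\sK(B)$. By Lemma \ref{lem:diag} it suffices to prove that $\mu^*FY\neq0$.

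\emph{Step 1: the point $\mathfrak e$ lies in the support of $FY$.} By Lemmas \ref{lem:groups} and \ref{lem:base}, applied as in (I), the inclusion $A\subset B$ is saturated. So $A$ detects $\fd$, and $S=\supp FY$ is a nonempty subset of the fiber over $\fd$. Let $S'$ be its complement.

Since $Q$ is commutative, $Q\times Q$ is the product of the diagonal and $Q\times1$. Hence $B=A\#kQ$, where $Q=Q\times1$ acts on $A$ by conjugation. The finite group $Q(k)$ acts on $A$ through inner automorphisms of $B$. It therefore permutes the fiber over $\fd$ and fixes $FY$ up to isomorphism. So both $S$ and $S'$ are $Q(k)$-stable.

For an $A$-module $X$ we have $FRX\cong X\ot\cO(Q)$, where $A$ acts through the coaction $A\to A\ot\cO(Q)$. This action is $\cO(Q)$-linear. The radical filtration of $\cO(Q)$ thus gives a finite natural filtration of $FRX$, whose subquotients are sums of twists of $X$ by elements of $Q(k)$. It follows that the support of $FR\gamma_{\fn'}$ lies in the orbit of $\fn'$. For $\fn'\in S'$ this orbit misses $S$. Lemma \ref{lem:conn} now shows that $S'$ is empty, and in particular that $\mathfrak e\in S$.

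\emph{Step 2: a change of variables.} Let $j:\su\to A$ be the inclusion of Hopf algebras induced by the first projection $N\times N\to N$. This is an inclusion of the form (II), with kernel $N'=1\times N$. As $N$ is $Q$-saturated, Lemma \ref{lem:base} shows that $j$ is saturated.

The automorphism $(g,h)\mapsto(gh,h)$ of the scheme $N\times N$ commutes with the diagonal action of $Q$. It therefore induces an \emph{algebra} automorphism $\phi$ of $A$ which is the identity on $kQ$, and we have
\[
\mu=\phi\circ j.
\]
Let $\mathfrak e'\in|A|$ be the image of $\fm$ under $j$. Since $A$ is local, support depends only on its algebra structure. So Step 1 says that $\mathfrak e'$ lies in the support of $\phi^*FY$. Because $j$ is saturated, $j^*\Gamma_{\mathfrak e'}\phi^*FY\neq0$. By (S4) this implies that $j^*\phi^*FY=\mu^*FY$ is nonzero.\qed

\section{Stratification for the Drinfeld double}\label{sect:double}

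\subsection{Extensions of saturated groups}

In this subsection $Q$ is commutative and unipotent, and acts on an infinitesimal group scheme $N$.

\begin{lemma}\label{lem:model}
If $N$ has a commutative model, then $N$ is $Q$-saturated.
\end{lemma}

\begin{proof}
Let $L$ be the model and $L^\vee$ its Cartier dual. There is an isomorphism of local algebras
\[
\su(N,Q)\cong\su(L,Q)=k(L^\vee\rtimes Q)
\]
which is the identity on $kQ$. For a local Hopf algebra, neither the finite type property nor condition (b) of Lemma \ref{lem:compact} depends on the coproduct. The result follows from Theorem \ref{thm:known}(a) and Lemma \ref{lem:groups}.
\end{proof}

\begin{proposition}\label{prop:ext}
Suppose that $\su(N,Q)$ is of finite type, and let $N'\subset N$ be a $Q$-stable normal subgroup. If $N'$ and $N/N'$ are $Q$-saturated, then so is $N$.
\end{proposition}

\begin{proof}
Consider the inclusions
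\[
kQ\ \subset\ A=\su(N/N',Q)\ \subset\ B=\su(N,Q).
\]
Since $N'$ is $Q$-saturated, the second inclusion is saturated, by Lemma \ref{lem:base} and (II). Since $N/N'$ is $Q$-saturated, $A$ is minimal at every closed point, by Theorem \ref{thm:zero}.

Take a closed point of $|kQ|$, with images $\fn\in|A|$ and $\fm\in|B|$, and take a nonzero $M$ in $\Gamma_\fm\sK(B)$. By Proposition \ref{prop:descent} the summand $\Gamma_\fn FM$ of $FM$ is nonzero. As $kQ$ detects $\fn$, this summand remains nonzero over $kQ$. So $kQ$ detects $\fm$.
\end{proof}

\subsection{Closed points}

\begin{proposition}\label{prop:closed}
If $G$ is admissible, then $D(G)$ is minimal at every closed point.
\end{proposition}

\begin{proof}
Put $B=\su(G^\circ,G)$. The decomposition of $G$ into $G^\circ$ and its complement exhibits $B$ as a direct factor of the algebra $D(G)$. The corresponding direct factor $\sK(B)$ of $\sK(D(G))$ is a monoidal subcategory containing the unit. Hence $H(B)=H(D(G))$, and $B$ is of finite type.

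Let $\fm$ be a closed point of $|B|$. Its preimage in $H(kG)$ is irrelevant or is a closed point. In the first case take $Q=1$. In the second case choose a commutative unipotent $Q\subset G$ as in Theorem \ref{thm:known}(d). By Lemmas \ref{lem:groups} and \ref{lem:base}, applied as in (I), the subalgebra $A=\su(G^\circ,Q)$ detects $\fm$.

Let $\{N_i\}$ be a series as in Definition \ref{def:adm}. Each $\su(G^\circ/N_i,Q)$ is a Hopf subalgebra of $B$, so it is of finite type. By Lemma \ref{lem:model}, Proposition \ref{prop:ext}, and descending induction on $i$, each $G^\circ/N_i$ is $Q$-saturated. In particular $G^\circ$ is $Q$-saturated. Theorem \ref{thm:zero} shows that $A$ is minimal at all closed points, and Proposition \ref{prop:descent} shows that $B$ is minimal at $\fm$.

Finally take a nonzero $M$ in $\Gamma_\fm\sK(D(G))$. For some simple module $V$ we have $\Hom^*(k,M\ot V^*)=\Hom^*(V,M)\neq0$. So the component of $M\ot V^*$ in $\sK(B)$ is nonzero. This component lies in $\Loc^\ot(M)$, and it generates an ideal which contains $\gamma_\fm$.
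\end{proof}

\subsection{Arbitrary primes}

The following argument is the generic point method of \cite{BIKP}.

\begin{lemma}\label{lem:generic}
Let $B$ be standard. Suppose that $B_K$ is minimal at all closed points, for every algebraically closed extension $K/k$. Then $B$ is minimal at every $\fp\in|B|$.
\end{lemma}

\begin{proof}
Choose classes $a_0,\dots,a_d$ of the same even degree which form a homogeneous system of parameters for $H(B)/\fp$. Let $K$ be an algebraic closure of a rational function field $k(c_1,\dots,c_d)$. Put $z_i=a_i/a_0$ and $b_i=a_i-c_ia_0\in H(B_K)$. The set
\[
\Phi=V(\fp,b_1,\dots,b_d)\subset|B_K|
\]
is a finite set of closed points. Its points are the homogeneous primes of $\kappa\ot_{k(z)}K$, where $\kappa$ is the graded residue field at $\fp$ and $z_i$ maps to $c_i$.

Let $M$ be a nonzero object of $\Gamma_\fp\sK(B)$. Then $E=H^*(M)$ is a graded vector space over $k(z)[a_0^{\pm1}]$. The $b_i$ therefore form a regular sequence on $H^*(M_K)=E\ot_kK$, and
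\begin{equation}\label{eq:generic}
H^*(M_K\kos b)=E\ot_{k(z)}K.
\end{equation}
This module is torsion with respect to $(\fp,b)$, and $a_0$ acts on it invertibly. It contains a shift of $\kappa\ot_{k(z)}K$, because $E$ contains a shift of $\kappa$. So $M_K\kos b$ has support exactly $\Phi$.

The same applies to $\gamma_\fp$ in place of $M$. By (S2) and minimality at the points of $\Phi$, the object $(\gamma_\fp)_K\kos b$ lies in $\Loc^\ot(M_K)$. Restriction of scalars from $K$ to $k$ sends $\Loc^\ot(M_K)$ into $\Loc^\ot(M)$. A basis for $K$ over $k(c)$ defines a map from a direct sum of copies of $\gamma_\fp$ to the restriction of $(\gamma_\fp)_K\kos b$, and this map is an isomorphism by \eqref{eq:generic}. Hence $\gamma_\fp\in\Loc^\ot(M)$.
\end{proof}

From now on we take supports in the stable category, so we discard the irrelevant ideal.

\begin{theorem}\label{thm:double}
If $G$ is admissible, then $D(G)$ is minimal at every point of $|D(G)|$. Support gives a bijection between localizing ideals in $\Stab(D(G))$ and subsets of $|D(G)|$, and
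\[
\supp(M\ot M')=\supp(M)\cap\supp(M')
\]
for all modules $M$ and $M'$.
\end{theorem}

\begin{proof}
Admissibility is preserved by field extension. So minimality follows from Proposition \ref{prop:closed} and Lemma \ref{lem:generic}. By (S1), (S2) and minimality, a localizing ideal in the stable category is generated by the objects $\gamma_\fp$ with $\fp$ in its support. This gives the bijection.

The support of $M\ot M'$ is contained in the intersection, by (S1). If $\fp$ lies in the intersection then $\gamma_\fp\in\Loc^\ot(M)$. As $D(G)$ is quasitriangular, the nonzero object $\gamma_\fp\ot M'$ then lies in $\Loc^\ot(M\ot M')$. So $\fp\in\supp(M\ot M')$.
\end{proof}

\section{Thick ideals and spectra for the Morita class}\label{sect:morita}

Let $\sC$ be a finite tensor category which is Morita equivalent to $\rep(G)$. Then $Z(\sC)$ is equivalent to $\rep(D(G))$ \cite[\S 7.16]{EGNO}. In this section $F:Z(\sC)\to\sC$ is the forgetful functor and $R$ is its right adjoint. Both functors are exact and preserve injectives, and they satisfy the projection formula.

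Put $H=H(D(G))$. This ring acts on the homotopy category $\sK(\sC)$ of injective ind-objects through $F$, and its left and right actions agree. All extension groups in $\sC$ are finitely generated over $H$, since
\[
\Ext^*_\sC(V,W)\cong\Ext^*_{Z(\sC)}(\mathbf 1,R(W\ot V^*)).
\]
So (S1)--(S3) and (S5) hold in $\sK(\sC)$ for the action of $H$, with $\Gamma_\fp M\cong F\gamma_\fp\ot M\cong M\ot F\gamma_\fp$. The resulting support takes values in the closed subspace
\[
\sY=\Proj F(H)\subset|D(G)|,
\]
which is the support of the unit.

We recall the conjecture of \cite{NVY}. The \emph{categorical center} $C^\bullet\subset\Ext^*_\sC(\mathbf 1,\mathbf 1)$ is spanned by the homogeneous classes $g$ such that $g\ot V=V\ot g$ in $\stab(\sC)$ for all simple $V$. A prime $\mathscr P$ of $\stab(\sC)$ is a proper thick two-sided ideal which contains a product of two such ideals only if it contains one of the factors. To $\mathscr P$ one assigns the ideal $\rho(\mathscr P)\subset C^\bullet$ generated by the classes $g$ with $\cone(g)\notin\mathscr P$. Conjecture E of \cite{NVY} asserts that $\rho$ is a homeomorphism onto $\Proj C^\bullet$, and that the monoid of thick ideals is isomorphic to the monoid of specialization closed subsets of $\Proj C^\bullet$.

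\begin{theorem}\label{thm:morita}
Suppose that $G$ is admissible.
\begin{enumerate}
\item Support gives a bijection between localizing two-sided ideals in $\Stab(\sC)$ and subsets of $\sY$.
\item Support gives a bijection between thick two-sided ideals in $\stab(\sC)$ and specialization closed subsets of $\sY$. It takes products of ideals to intersections, and every thick ideal is generated by central objects.
\item The map $y\mapsto\mathscr P_y=\{V:y\notin\supp V\}$ is a homeomorphism from $\sY$ onto $\cSpec(\stab(\sC))$.
\item The map $\Proj C^\bullet\to\sY$ is a homeomorphism, and Conjecture E of {\rm\cite{NVY}} holds for $\sC$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The object $FRM$ is the end $\int_XX\ot M\ot X^*$. It is obtained by applying the exact functor $X\boxtimes X'\mapsto X\ot M\ot X'$ to the object $\int_XX\boxtimes X^*$ of $\sC\boxtimes\sC$; see \cite{Sh}. A composition series for the latter object gives a finite natural filtration of $FRM$, with subquotients $V\ot M\ot V'$ for simple $V$ and $V'$. So $FRM$ lies in the two-sided ideal $\Loc^\ot(M)$.

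Take $\fp\in\sY$ and a nonzero $M$ in $\Gamma_\fp\sK(\sC)$. Choose a simple $V$ with $\Hom^*(V,M)\neq0$. Then $X=R(M\ot V^*)$ is nonzero, and it lies in $\Gamma_\fp\sK(D(G))$ by the projection formula. Theorem \ref{thm:double} gives $\gamma_\fp\in\Loc^\ot(X)$. Hence
\[
F\gamma_\fp\in\Loc^\ot(FX)\subset\Loc^\ot(M).
\]
By (S1) and (S2), a localizing ideal in the stable category is thus generated by the objects $F\gamma_\fp$ with $\fp$ in its support. This proves (1).

(2) By (1) and (S5), an object of $\stab(\sC)$ lies in a thick ideal as soon as its support is contained in the support of that ideal. Each closed subset $V(\zeta)\cap\sY$ is the support of the central object $F(k\kos\zeta)$. This gives the bijection and the central generation. The product of the ideals generated by $F(k\kos\zeta)$ and $F(k\kos\zeta')$ has support $V(\zeta,\zeta')\cap\sY$, which gives the statement on products.

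(3) We argue as in \cite{Bal,NP}. By (2), the ideal attached to a subset $\Theta$ is prime exactly when $\sY\setminus\Theta$ is nonempty and any two of its points have a common specialization in $\sY\setminus\Theta$. As $\sY$ is Noetherian, this means that $\sY\setminus\Theta$ is the set of generizations of a unique point $y$. The ideal is then $\mathscr P_y$. Under this bijection the basic closed sets $\{\mathscr P:V\notin\mathscr P\}$ correspond to the supports of objects, which are all of the closed sets in $\sY$.

(4) We have finite ring extensions $F(H)\subset C^\bullet\subset\Ext^*_\sC(\mathbf 1,\mathbf 1)$. So the map $\Proj C^\bullet\to\sY$ is closed and surjective. Moreover, for homogeneous $g\in C^\bullet$, a point $y$ lies in $\supp(\cone(g))$ if and only if some prime over $y$ contains $g$.

Suppose that there are distinct primes $\mathfrak P_1,\dots,\mathfrak P_r$ over $y$, with $r>1$. By prime avoidance we can choose homogeneous classes $g_1,g_2\in C^\bullet$ such that $g_1$ lies only in $\mathfrak P_1$, while $g_2$ lies in all of the $\mathfrak P_i$ except $\mathfrak P_1$. Both cones are supported at $y$. By (2), so is
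\[
X=\cone(g_1)\ot V\ot\cone(g_2)
\]
for some simple $V$. Consider the stable morphisms of all degrees from the simples to $X$. On this module the left and right actions of $C^\bullet$ agree, by the definition of $C^\bullet$. The class $g_1$ acts nilpotently from the left, and $g_2$ acts nilpotently from the right. No prime over $y$ contains both classes, so the module vanishes after localization at $y$. This is a contradiction.

So there is a unique prime $\mathfrak P$ over each $y$, and $\Proj C^\bullet\to\sY$ is a homeomorphism. We have $\cone(g)\notin\mathscr P_y$ exactly when $g\in\mathfrak P$. Thus $\rho(\mathscr P_y)=\mathfrak P$, and the conjecture follows from (2) and (3).
\end{proof}

\section{Admissible group schemes and closing remarks}\label{sect:closing}

\subsection{The families (G1)--(G3)}

Recall from \cite{FN} that a \emph{quasi-logarithm} for a group scheme is a conjugation equivariant map to its Lie algebra which sends $1$ to $0$ and is the identity on tangent spaces.

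\begin{proposition}\label{prop:examples}
A finite group scheme $G$ is admissible in each of the following cases:
\begin{enumerate}
\item $G^\circ$ is solvable;
\item $\dim\Lie(G)\leq n$ and $p>p(n)$, where $p(n)$ depends only on $n$;
\item $G$ is a Frobenius kernel in a smooth group with a quasi-logarithm.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1) take the derived series of $G^\circ$. Its terms are normal in $G$ and its factors are commutative. In case (3) the quasi-logarithm identifies $G$ with the corresponding Frobenius kernel of the vector group $\Lie(G)$, and this is a commutative model.

We turn to (2). In characteristic zero the radical of the Killing form of a Lie algebra is solvable, by Cartan's criterion. For Lie algebras of dimension at most $n$ this is a first order statement about the base field. By compactness it holds in every characteristic larger than some $p(n)$.

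Choose a maximal chain of subgroup schemes of $G^\circ$ which are normal in $G$, and let $N$ be one of its factors. Then $N$ has no $G$-stable subgroups other than $1$ and $N$. So $N$ equals its first Frobenius kernel, and $\fh=\Lie(N)$ has no $G$-stable restricted ideals other than $0$ and $\fh$.

We claim that $\dim\fh\leq n$. The algebra of functions on an infinitesimal group scheme is a truncated polynomial ring. So the Krull dimension of its cohomology equals the dimension of the Lie algebra. By Theorem \ref{thm:known}(b) this number does not increase when we pass to a quotient group. It also does not increase when we pass to a subgroup, and the claim follows.

Suppose that the Killing form of $\fh$ is degenerate. Its radical is then a nonzero solvable $G$-stable ideal. The last nonzero term of the derived series of this radical is an abelian $G$-stable ideal. Its $p$-envelope is an abelian $G$-stable restricted ideal, and so it equals $\fh$. Thus $N$ is commutative.

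Suppose instead that the Killing form is nondegenerate. The trace form then gives a $G$-equivariant projection $\operatorname{pr}:\End(\fh)\to\operatorname{ad}(\fh)\cong\fh$. The map
\[
N\longrightarrow\fh,\qquad g\longmapsto\operatorname{pr}(\operatorname{Ad}(g)-1),
\]
is $G$-equivariant and is the identity on tangent spaces. As $N$ has height one, it is a closed embedding into the first Frobenius kernel of the vector group $\fh$. Both schemes have length $p^{\dim\fh}$, so this embedding is a commutative model.
\end{proof}

\subsection{The remaining group schemes}

Admissibility was used only in the proof of Proposition \ref{prop:closed}, and only to know that the factors of some normal series are $Q$-saturated. Every finite group scheme has such a series in $G^\circ$ with factors of height one. The finite type condition is not an issue for these factors. Indeed, $\rep(\su(N,Q))$ is Morita equivalent to $\rep(N\rtimes Q)$, so \cite{Neg} applies to it. A positive answer to the following question would therefore extend Theorems \ref{thm:double} and \ref{thm:morita} to all finite group schemes.

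\begin{question}
Let a commutative unipotent finite group scheme $Q$ act on a group scheme $N$ of height one. Is the inclusion $kQ\subset\cO(N)\#kQ$ always saturated?
\end{question}

Conversely, the conclusion of Theorem \ref{thm:morita} for the group scheme $N\rtimes Q$ implies a positive answer, by Lemma \ref{lem:compact}. So the question is equivalent to the general statement. The proof of Proposition \ref{prop:examples} answers it when $\Lie(N)$ is abelian or has nondegenerate Killing form. We do not know the answer in general for the simple restricted Lie algebras of Cartan type.

\begin{thebibliography}{99}

\bibitem{AB} L.~L. Avramov and R.-O. Buchweitz, \emph{Support varieties and cohomology over complete intersections}, Invent. Math. 142 (2000).

\bibitem{Bal} P. Balmer, \emph{The spectrum of prime ideals in tensor triangulated categories}, J. Reine Angew. Math. 588 (2005).

\bibitem{BCR} D.~J. Benson, J.~F. Carlson and J. Rickard, \emph{Thick subcategories of the stable module category}, Fund. Math. 153 (1997).

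\bibitem{BIK08} D.~J. Benson, S.~B. Iyengar and H. Krause, \emph{Local cohomology and support for triangulated categories}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\bibitem{BIK11} D.~J. Benson, S.~B. Iyengar and H. Krause, \emph{Stratifying triangulated categories}, J. Topol. 4 (2011).

\bibitem{BIK12} D.~J. Benson, S.~B. Iyengar and H. Krause, \emph{Colocalizing subcategories and cosupport}, J. Reine Angew. Math. 673 (2012).

\bibitem{BIKP} D.~J. Benson, S.~B. Iyengar, H. Krause and J. Pevtsova, \emph{Stratification for module categories of finite group schemes}, J. Amer. Math. Soc. 31 (2018).

\bibitem{BK} D.~J. Benson and H. Krause, \emph{Complexes of injective $kG$-modules}, Algebra Number Theory 2 (2008).

\bibitem{Car} J.~F. Carlson, \emph{The variety of an indecomposable module is connected}, Invent. Math. 77 (1984).

\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

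\bibitem{FN} E.~M. Friedlander and C. Negron, \emph{Support theory for Drinfeld doubles of some infinitesimal group schemes}, arXiv:2107.13102.

\bibitem{FP05} E.~M. Friedlander and J. Pevtsova, \emph{Representation-theoretic support spaces for finite group schemes}, Amer. J. Math. 127 (2005); erratum, 128 (2006).

\bibitem{FP07} E.~M. Friedlander and J. Pevtsova, \emph{$\Pi$-supports for modules for finite group schemes}, Duke Math. J. 139 (2007).

\bibitem{FS} E.~M. Friedlander and A. Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. 127 (1997).

\bibitem{Kr} H. Krause, \emph{The stable derived category of a Noetherian scheme}, Compos. Math. 141 (2005).

\bibitem{Lau} E. Lau, \emph{The Balmer spectrum of certain Deligne--Mumford stacks}, Compos. Math. 159 (2023).

\bibitem{NVY} D.~K. Nakano, K.~B. Vashaw and M.~T. Yakimov, \emph{On the spectrum and support theory of a finite tensor category}, arXiv:2112.11170.

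\bibitem{Neg} C. Negron, \emph{Finite generation of cohomology for Drinfeld doubles of finite group schemes}, Selecta Math. 27 (2021).

\bibitem{NP} C. Negron and J. Pevtsova, \emph{Hypersurface support and prime ideal spectra for stable categories}, arXiv:2101.00141.

\bibitem{NPl} C. Negron and J.~Y. Plavnik, \emph{Cohomology of finite tensor categories: duality and Drinfeld centers}, arXiv:1807.08854.

\bibitem{Ri} J. Rickard, \emph{Idempotent modules in the stable category}, J. London Math. Soc. 56 (1997).

\bibitem{Sh} K. Shimizu, \emph{On unimodular finite tensor categories}, Int. Math. Res. Not. (2017).

\bibitem{Va} K.~B. Vashaw, \emph{Balmer spectra and Drinfeld centers}, arXiv:2010.11287.

\end{thebibliography}

\end{document}
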